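# Sums of random product states for all $n$ and $k$: the limit law and the spectral edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a weighted sum of $m\sim cn^k$ independent rank-one matrices built from $k$-fold tensor products of random vectors in $\mathbb C^n$. Collins, Yao and Yuan found the limiting moments of $M$ when $k/n\to d$ and the entries have moments of all orders. We determine the spectral distribution itself, in every regime with $n^k\to\infty$, assuming only finite variance. This includes the open case of fixed $n$. For unit vectors we prove that there are no outliers, under a condition involving only the inner product of two samples. In particular, both extreme eigenvalues of a sum of uniformly random product states converge to the Marčenko–Pastur edges, even for qubits.

## 1. Introduction

Let $n\ge2$, $k\ge1$ and $N=n^k$. Let $y\in\mathbb C^n$ be a random vector with $\mathbb Eyy^*=I/n$, and let $Y=y^{(1)}\otimes\dots\otimes y^{(k)}$, where the factors are independent copies of $y$. For independent copies $Y_\alpha$ of $Y$ and real numbers $\tau_\alpha$, put
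$$M=\sum_{\alpha=1}^m\tau_\alpha Y_\alpha Y_\alpha^* .$$
Write $\lambda_1\ge\dots\ge\lambda_N$ for its eigenvalues and $\mu_M$ for their empirical distribution. In the *i.i.d. model*, $y=n^{-1/2}(\xi_1,\dots,\xi_n)$, where the $\xi_i$ are independent copies of a fixed complex variable $\xi$ with $\mathbb E\xi=0$ and $\mathbb E|\xi|^2=1$. Put $m_4=\mathbb E|\xi|^4\in[1,\infty]$.

Limits are taken along any sequence of triples $(n,k,m)$ with $N$ strictly increasing and $m/N\to c\in(0,\infty)$. A prime on a random object denotes an independent copy.

Let $s_\sigma(z)=\int(x-z)^{-1}\sigma(dx)$. For a finite measure $\rho$ on $\mathbb R$, the free compound Poisson law $\Pi(\rho)$ is the unique probability measure whose Stieltjes transform $s$ satisfies
$$1+zs=\int\frac{ts}{1+ts}\,\rho(dt).\tag{1}$$
It depends weakly continuously on $\rho$. These facts are classical; see [MP, BS]. For a real random variable $W$, write $\Pi_c(W)=\Pi(c\,\mathrm{Law}(W))$. Then $\Pi_c(1)$ is the Marčenko–Pastur law. It has an atom $(1-c)_+$ at $0$ and a density with support $[\lambda_-(c),\lambda_+(c)]$, where $\lambda_\pm(c)=(1\pm\sqrt c)^2$.

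### Previous results

**The bulk.** Lytova [L] found the limit law for $k=o(n)$. Collins, Yao and Yuan [CYY] treated $k/n\to d$. Assuming that $\xi$ has all moments, they proved that the moments of $\mu_M$ converge, and they left weak convergence open.

For $|\xi|=1$ and $n\to\infty$, Yuan [Y1] proved the Marčenko–Pastur law with no restriction on the growth of $k$, and stated the case of fixed $n$ as open. As reported in [Y3], Yaskov [Ya] gave another proof for arbitrary $k=k(n)$. Yuan also treated normalized vectors for $k=o(n)$ [Y2], and obtained moment asymptotics for arbitrary $k$ with $n\to\infty$ [Y3]. These moments diverge if $k/n\to\infty$ and $m_4>1$.

Xie [X] obtained a free compound Poisson limit with lognormal jumps in a different model, formed from the square-free monomials of a single vector.

**The edges.** For $y$ uniform on the complex sphere and $\tau_\alpha=1$, Ambainis, Harrow and Hastings [AHH] proved $\mathbb E\lambda_1\to\lambda_+(c)$ for fixed $k$. Their error term $O(n^{-1/(2k)}\log n)$ is no longer small when $k$ reaches $\log n$. They conjectured the corresponding statement at the lower edge.

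General edge theorems and local laws for vectors with dependent coordinates [CT, FMPW, MM, CL] assume concentration of quadratic forms. For fixed $n$ this assumption fails, since $Y^*(A\otimes I)Y=y^{(1)*}Ay^{(1)}$ when the factors are unit vectors.

### New results

Call the i.i.d. model *exceptional* if $n=2$ and $\xi^2$ is almost surely constant, that is, $\xi$ is a random sign times a fixed phase.

**Theorem 1 (the limit law).** Consider the i.i.d. model, with no exceptional term in the sequence. Suppose $m^{-1}\sum_\alpha\delta_{\tau_\alpha}$ converges weakly to the law of a variable $T$. Let $R_N=\|Y\|^2$, independent of $T$. Then the Lévy distance between $\mu_M$ and $\Pi_c(TR_N)$ tends to $0$ almost surely. In particular, almost surely:

- **(a)** If $k/n\to d<\infty$ and $m_4<\infty$, then $\mu_M\Rightarrow\Pi_c(Te^{\sigma Z-\sigma^2/2})$. Here $\sigma^2=d(m_4-1)$, and $Z$ is standard normal and independent of $T$.
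- **(b)** If $|\xi|=1$, then $\mu_M\Rightarrow\Pi_c(T)$. This includes fixed $n$.
- **(c)** If $m_4>1$ and $k/n\to\infty$, or if $m_4=\infty$ and $\liminf k/n>0$, then $\mu_M\Rightarrow\delta_0$.

Along an exceptional sequence, the limit is instead the classical compound Poisson law with Lévy measure $c\,\mathrm{Law}(T)$.

When $T$ has all moments, the law in (a) has free cumulants $c\,\mathbb E[T^j]e^{\sigma^2\binom j2}$, which give the moment formula of [CYY].

The next theorem uses no tensor structure and no concentration of quadratic forms.

**Theorem 2 (no outliers).** Fix $K\ge1$, an integer $q\ge2$, and $0<\delta'<\delta$. Let $X$ be a random unit vector in $\mathbb C^N$ with
$$\mathbb EXX^*=I/N,\qquad \mathbb E|X^*X'|^{2q}\le N^{-2-\delta}.\tag{2}$$
Let $M=\sum_{\alpha\le m}\tau_\alpha X_\alpha X_\alpha^*$, where the $X_\alpha$ are independent copies of $X$, $m\le KN$ and $|\tau_\alpha|\le K$. Put $\mu=\Pi(N^{-1}\sum_\alpha\delta_{\tau_\alpha})$. There is $C=C(K,q,\delta,\delta')$ such that for all $\varepsilon\in(0,1]$:

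- **(i)** $\mathbb E\,\#\{i:\operatorname{dist}(\lambda_i,\operatorname{supp}\mu)\ge\varepsilon\}\le C\varepsilon^{-C}N^{-\delta'}$.
- **(ii)** If all $\tau_\alpha=1$, then with probability at least $1-C\varepsilon^{-C}N^{-\delta'}$,
$$\lambda_-(m/N)-\varepsilon\le\lambda_{\min(m,N)}\le\lambda_1\le\lambda_+(m/N)+\varepsilon .$$

For a random unit vector $y$, let $\operatorname{col}(y)$ be the probability that $y$ and $y'$ are parallel.

**Theorem 3 (edges for product states).** Let $\|y\|=1$ and $\tau_\alpha=1$. Consider the statement
$$\mu_M\Rightarrow\Pi_c(1),\qquad\lambda_1\to\lambda_+(c),\qquad\lambda_{\min(m,N)}\to\lambda_-(c)\qquad\text{almost surely.}\tag{3}$$

- **(a)** Fix $n$ and the law of $y$, and let $k\to\infty$. If $\operatorname{col}(y)<n^{-2}$, then (3) holds. For $c<1$ this condition is also necessary.
- **(b)** If $y$ is uniform on the unit sphere of $\mathbb C^n$ or $\mathbb R^n$, then (3) holds along every sequence $(n,k)$. The same is true in the i.i.d. model with $|\xi|=1$, provided $\operatorname{col}(y)<n^{-2}$ for each $n$ that occurs.

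For random signs, $\operatorname{col}(y)=2^{1-n}$. So for fixed $n$ and $c<1$, the Marčenko–Pastur law holds exactly when $n\ge3$, while (3) holds exactly when $n\ge7$. Part (b) contains the lower-edge statement conjectured in [AHH].

The threshold exponent $2$ in (2) is sharp. Take $n=2$ and $\xi$ uniform on $\{\pm1,\pm i\}$, so that $\operatorname{col}(y)=n^{-2}$. For each $\delta>0$ some $q$ gives $\mathbb E|Y^*Y'|^{2q}\le N^{-2+\delta}$. Yet Section 6 shows that for $c<1$ we have $\lambda_m=0$ with probability bounded below.

The proofs use the standard leave-one-out and martingale techniques of [BS]. The main additional steps are Lemma 4, which replaces concentration of quadratic forms, and a self-improving bound on the expected number of outliers in Section 5.

## 2. Preliminaries

Write $\operatorname{tr}=N^{-1}\operatorname{Tr}$ and $\|A\|_2^2=\operatorname{tr}A^*A$. The operator norm is $\|A\|$.

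**Lemma 4.** For a bounded random vector $X$, a deterministic matrix $A$ and an integer $j\ge1$,
$$\mathbb E|X^*AX'|^{2j}\le\|A\|^{2j}\,\mathbb E|X^*X'|^{2j}.$$

*Proof.* Let $S=\mathbb E(XX^*)^{\otimes j}$ and $B=A^{\otimes j}$. The left side equals $\operatorname{Tr}(SBSB^*)$, which is at most $\|B\|^2\operatorname{Tr}S^2$ by Cauchy–Schwarz. Finally, $\operatorname{Tr}S^2=\mathbb E|X^*X'|^{2j}$, the usual frame potential identity. ∎

For a sum $M=\sum\tau_\alpha X_\alpha X_\alpha^*$ with independent $X_\alpha$, and for $\eta=|\operatorname{Im}z|>0$, set
$$M_\alpha=M-\tau_\alpha X_\alpha X_\alpha^*,\qquad G=(M-z)^{-1},\qquad G_\alpha=(M_\alpha-z)^{-1},$$
$$F_\alpha=X_\alpha^*G_\alpha X_\alpha,\qquad\phi_\alpha(w)=\frac{\tau_\alpha}{1+\tau_\alpha w}.$$
Write $\bar G=\mathbb EG$ and $\bar G_\alpha=\mathbb EG_\alpha$. The Sherman–Morrison formula gives
$$G-G_\alpha=-\phi_\alpha(F_\alpha)\,G_\alpha X_\alpha X_\alpha^*G_\alpha,\qquad I+zG=\sum_\alpha\phi_\alpha(F_\alpha)X_\alpha X_\alpha^*G_\alpha,\tag{4}$$
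$$X_\alpha^*GX_\alpha=\frac{F_\alpha}{1+\tau_\alpha F_\alpha},\qquad\operatorname{Tr}(G-G_\alpha)=-\phi_\alpha(F_\alpha)\,\partial_zF_\alpha.\tag{5}$$
If $\mathbb EX_\alpha X_\alpha^*\le I/N$, then testing (4) on two unit vectors and using Cauchy–Schwarz gives
$$\|\bar G-\bar G_\alpha\|\le N^{-1}\eta^{-2}\|\phi_\alpha(F_\alpha)\|_{L^\infty}.\tag{6}$$
Also $|\operatorname{Tr}(G-G_\alpha)|\le1/\eta$. Hence the bounded differences inequality and Borel–Cantelli give, for each fixed $z$,
$$\operatorname{tr}G-\operatorname{tr}\bar G\to0\quad\text{almost surely.}\tag{7}$$

## 3. Proof of Theorem 1

Write $r=\|y\|^2$, so that $R_N=r_1\cdots r_k$ with independent copies $r_l$ of $r$.

### 3.1 The norm

**Lemma 5.** In case (a), $\log R_N\Rightarrow\sigma Z-\sigma^2/2$. In case (c), $R_N\to0$ in probability.

*Proof.* In case (a), $n\to\infty$. Put $U_l=r_l-1$. The central limit theorem gives $\sum_lU_l\Rightarrow\sigma Z$. It also shows that $nU_1^2$, which has mean $m_4-1$, is uniformly integrable in $n$. Therefore $\max_l|U_l|\to0$ and $\sum_lU_l^2\to\sigma^2$ in probability. Now expand $\log(1+U_l)$ to second order.

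In case (c), let $g_n(t)=\mathbb E\sqrt{(t+|\xi_2|^2+\dots+|\xi_n|^2)/n}$. Projecting $\sqrt r$ onto functions of single coordinates gives
$$1-\mathbb E\sqrt r=\tfrac12\mathbb E(\sqrt r-1)^2\ge\tfrac12\operatorname{Var}\sqrt r\ge\tfrac n2\operatorname{Var}g_n(|\xi|^2).$$
By the law of large numbers and Fatou's lemma, $\liminf_n n|g_n(t)-g_n(u)|\ge|t-u|/2$. A second use of Fatou's lemma gives
$$\liminf_n n(1-\mathbb E\sqrt r)\ge(m_4-1)/8\in(0,\infty].$$
Moreover $\mathbb E\sqrt r<1$ for every $n$, since $r$ is not constant. Thus $\mathbb E\sqrt{R_N}=(\mathbb E\sqrt r)^k\to0$ under either hypothesis of (c). ∎

So (a)–(c) follow from the first assertion of the theorem.

Since $\mathbb ER_N=1$, the laws $\Pi_c(TR_N)$ form a relatively compact family. By (7), it suffices to show that every subsequence has a further subsequence along which $R_N\Rightarrow R$ and $\mathbb E\mu_M\Rightarrow\Pi_c(TR)$. We may therefore assume that $R_N\Rightarrow R$, and that $k/n$ is either bounded or tends to infinity.

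### 3.2 Two estimates for one vector

**Lemma 6.** For every $L<\infty$ and every continuous compactly supported $\psi:[0,\infty)\to\mathbb C$,
$$N\,\mathbb E\big[|Y^*Y'|^4;\ R_N,R_N'\le L\big]\to0,\tag{8}$$
$$\big\|N\,\mathbb E[\psi(R_N)YY^*]-\mathbb E[R\psi(R)]\,I\big\|_2\to0.\tag{9}$$

*Proof.* Let $B=N\mathbb E[\psi(R_N)YY^*]$. Then $\|B\|\le\sup|\psi|$ and $\operatorname{tr}B\to\mathbb E[R\psi(R)]$.

*Case 1: $k/n\to\infty$ and $|\xi|=1$.* Here (9) is trivial. The left side of (8) is at most the $k$-th power of
$$n\,\mathbb E|y^*y'|^4=\frac{1+(n-1)(2+|\mathbb E\xi^2|^4)}{n^2}.$$
This is at most $7/9$ for $n\ge3$. For $n=2$ it is less than $1$ unless the model is exceptional.

*Case 2: $k/n\to\infty$ and $m_4>1$.* By Lemma 5, $R=0$. The left side of (8) is at most $L^2\mathbb E[R_N;R_N\le L]\to0$. Also
$$\|B\|_2^2\le\|B\|\operatorname{tr}|B|\le\sup|\psi|\cdot\mathbb E[R_N|\psi(R_N)|]\to0.$$

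*Case 3: $k/n$ is bounded.* Then $n\to\infty$ and $r\to1$ in probability. Put $u=n^{-1/2}(1,\dots,1)$ and $v=2^{-1/2}(1,-1,0,\dots,0)$. The variables
$$n|y^*y'|^2,\qquad n|u^*y|^2,\qquad n|v^*y|^2$$
have mean one and are uniformly integrable in $n$. For the first two this follows from the central limit theorem, and the third has a fixed law.

Let $\chi=|y^*y'|^2/(rr')\in[0,1]$ be computed from the first tensor factors, with $0/0=0$. Then $\chi\to0$ in probability. On the event in (8) we have $|Y^*Y'|^2\le L^2\chi$. Integrating out the other factors bounds the left side of (8) by $L^2\mathbb E[n|y^*y'|^2\chi]$, which tends to $0$.

By exchangeability of the coordinates,
$$n\,\mathbb E[yy^*\mid r]=h_1(r)\,uu^*+h_0(r)(I-uu^*),$$
where $h_1(r)=\mathbb E[n|u^*y|^2\mid r]$ and $h_0(r)=\mathbb E[n|v^*y|^2\mid r]$. So $B$ is normal, with eigenvalues
$$b_j=\mathbb E\Big[\psi(r_1\cdots r_k)\prod_{l\le j}h_1(r_l)\prod_{l>j}h_0(r_l)\Big],\qquad0\le j\le k.$$
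The multiplicity of $b_j$ is $N\,\mathbb P(\mathrm{Bin}(k,1/n)=j)$.

By uniform integrability, $r\to1$ in probability under either density $h_0$ or $h_1$. Also $\sup_x|\psi(tx)-\psi(x)|\to0$ as $t\to1$. Hence $b_j-b_0\to0$ for each fixed $j$. The binomial laws are tight, so $\|B-b_0I\|_2\to0$. Taking the trace identifies $\lim b_0$ and proves (9). ∎

### 3.3 The fixed point equation

Fix $L\ge1$ and a continuous $\vartheta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,L]$ and vanishes on $[L+1,\infty)$. Replace $Y$ by $X=\vartheta(R_N)Y$, and clip the weights and $T$ to $[-L,L]$. Write $\tilde T$ for the clipped variable and $\tilde R=\vartheta(R)^2R$.

The expected rank of the change in $M$, divided by $N$, has upper limit at most $c(L^{-1}+\mathbb P(|T|\ge L))$. By interlacing, this also bounds the change in the expected distribution function. Since $\Pi_c(\tilde T\tilde R)\Rightarrow\Pi_c(TR)$ as $L\to\infty$, it suffices to treat the truncated matrix, which we again call $M$.

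Let $s$ be the Stieltjes transform of $\Pi_c(\tilde T\tilde R)$. Take $z=i\eta$ with $\eta\ge2L(L+1)$, so that all denominators below have modulus at least $1/2$. Constants $C$ depend only on $c$ and $L$. Put $\Delta=\|\bar G-sI\|_2\le2/\eta$.

Let $X$ be independent of $M$. The Efron–Stein inequality, (4), Cauchy–Schwarz, Lemma 4 and (8) give
$$\mathbb E|X^*(G-\bar G)X|^2\le\sum_\beta\mathbb E|X^*(G-G_\beta)X|^2\le Cm\,\mathbb E|X^*X'|^4\to0.$$
The same bound holds with $G_\alpha$ in place of $G$. For deterministic $A$ we have $\mathbb E\|AX\|^2\le\|A\|_2^2$, and so $\mathbb E|X^*AX|^2\le C\|A\|_2^2$. Together with (6), this shows that $F_\alpha-s\|X_\alpha\|^2$ has $L^2$ norm at most $C\Delta+o(1)$, uniformly in $\alpha$. The same is then true of
$$\zeta_\alpha=\phi_\alpha(F_\alpha)-\phi_\alpha(s\|X_\alpha\|^2).$$
For $\|A\|_2\le1$ it follows that
$$\Big|\operatorname{tr}\Big(A\sum_\alpha\mathbb E[\zeta_\alpha X_\alpha X_\alpha^*G_\alpha]\Big)\Big|\le\frac C{N\eta}\sum_\alpha\mathbb E\big[|\zeta_\alpha|\,\|AX_\alpha\|\big]\le\frac{C\Delta}\eta+o(1).$$
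By duality, (4) and (6),
$$\|I+z\bar G-B\bar G\|_2\le C\Delta/\eta+o(1),\qquad B=\sum_\alpha\mathbb E[\phi_\alpha(s\|X\|^2)XX^*].$$

Apply (9) to $\psi(x)=\tau\vartheta(x)^2/(1+\tau s\vartheta(x)^2x)$. The convergence is uniform in $|\tau|\le L$, since these functions form a compact family in the supremum norm. We obtain $\|B-bI\|_2\to0$, where by (1)
$$b=c\,\mathbb E\frac{\tilde T\tilde R}{1+\tilde T\tilde Rs}=z+\frac1s.$$
Thus $\|I-\bar G/s\|_2\le C\Delta/\eta+o(1)$, and so $\Delta\le C\Delta/\eta^2+o(1)$. Hence $\Delta\to0$ for all large $\eta$. By Vitali's theorem, $\mathbb E\mu_M\Rightarrow\Pi_c(\tilde T\tilde R)$, as required.

In the exceptional case, $Y$ is uniform on a fixed orthonormal basis, up to a phase. So $M$ is diagonal in that basis. Each diagonal entry has characteristic function
$$\prod_\alpha\Big(1+\frac{e^{it\tau_\alpha}-1}N\Big)\to\exp\big(c\,\mathbb E(e^{itT}-1)\big).$$
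Together with (7), this finishes the proof of Theorem 1. ∎

## 4. Resolvent estimates under (2)

In this section and the next we work in the setting of Theorem 2. Constants $C$ depend only on $K,q,\delta,\delta'$. Put $s=s_\mu$ and $\kappa=1+1/\eta$.

**Lemma 7.** For any probability measure $\sigma$ and real $\tau$, we have $|1+\tau s_\sigma(z)|^{-1}\le1+|\tau|/\eta$. Moreover, $s$ and all the functions $1+\tau_\alpha s$ have no zeros outside $\operatorname{supp}\mu$, and
$$|1+\tau_\alpha s(z)|^{-1}\le1+K/\operatorname{dist}(z,\operatorname{supp}\mu).\tag{10}$$

*Proof.* The function $s_\sigma/(1+\tau s_\sigma)$ preserves the upper half-plane and is asymptotic to $-1/z$ as $z\to i\infty$. It is therefore the Stieltjes transform of a probability measure $\sigma_\tau$. The first claim follows from $(1+\tau s_\sigma)^{-1}=1-\tau s_{\sigma_\tau}$.

Equation (1) reads
$$1+zs=\frac1N\sum_\alpha\frac{\tau_\alpha s}{1+\tau_\alpha s},\tag{11}$$
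and it extends meromorphically to the complement of $\operatorname{supp}\mu$. It excludes $s=0$. At a zero of $1+\tau_\alpha s$, all singular terms on the right are identical and cannot cancel, while the left side is finite. So there is no such zero. Consequently $s/(1+\tau_\alpha s)$ is analytic and real on $\mathbb R\setminus\operatorname{supp}\mu$. Thus $\mu_{\tau_\alpha}$ is supported in $\operatorname{supp}\mu$, which gives (10). ∎

**Lemma 8.** Let $X$ be a further independent copy. For every even $p\ge2q$,
$$\mathbb E|X^*(G-\bar G)X|^p\le C_p\,\kappa^{3p}N^{-1-\delta}.$$
The same bound holds for $F_\alpha-X_\alpha^*\bar G_\alpha X_\alpha$.

*Proof.* Let $\mathbb E_\beta$ denote conditional expectation given $X,X_1,\dots,X_\beta$. Then $X^*(G-\bar G)X=\sum_\beta D_\beta$, with martingale differences
$$D_\beta=(\mathbb E_\beta-\mathbb E_{\beta-1})X^*(G-G_\beta)X.$$
Put $j=p/2$. Burkholder's inequality [BS, Chapter 2] states that
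$$\mathbb E\Big|\sum D_\beta\Big|^p\le C_p\,\mathbb E\Big(\sum\mathbb E_{\beta-1}|D_\beta|^2\Big)^j+C_p\sum\mathbb E|D_\beta|^p.$$
By (4) and Lemma 7, $|X^*(G-G_\beta)X|\le C\kappa^3(U_\beta^2+V_\beta^2)$, where
$$U_\beta=\eta|X^*G_\beta X_\beta|\le1,\qquad V_\beta=\eta|X^*G_\beta^*X_\beta|\le1.$$
Integrating over $X_\beta$ first gives $\mathbb E_{\beta-1}U_\beta^2\le1/N$. Lemma 4, applied conditionally on $G_\beta$, gives $\mathbb EU_\beta^{2q}\le N^{-2-\delta}$. By Hölder's inequality,
$$(\mathbb E_{\beta-1}U_\beta^4)^j\le(\mathbb E_{\beta-1}U_\beta^2)^{j-1}\,\mathbb E_{\beta-1}U_\beta^{2j+2}\le N^{1-j}\,\mathbb E_{\beta-1}U_\beta^{2q}.$$
Therefore
$$\mathbb E\Big(\sum_\beta\mathbb E_{\beta-1}U_\beta^4\Big)^j\le m^jN^{1-j}N^{-2-\delta}\le K^jN^{-1-\delta},\qquad\sum_\beta\mathbb EU_\beta^{2p}\le KN^{-1-\delta}.$$
The same estimates hold for $V_\beta$, which proves the first claim. For the second, set $\tau_\alpha=0$. ∎

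**Lemma 9.** With $\gamma_0=\min(1,\delta/(2q+1))$, we have $\|\bar G-sI\|\le C\kappa^CN^{-\gamma_0}$ for all $z\notin\mathbb R$.

*Proof.* We may assume $\operatorname{Im}z>0$. By Lemma 8 with $p=2q$,
$$\mathbb P\big(|F_\alpha-X_\alpha^*\bar G_\alpha X_\alpha|>\kappa^3N^{-\gamma_0}\big)\le CN^{-1-\gamma_0}.$$
For any bounded scalar random variable $\zeta$ and any $t>0$, testing on unit vectors gives
$$\|\mathbb E[\zeta X_\alpha X_\alpha^*G_\alpha]\|\le\eta^{-1}\big(t/N+\|\zeta\|_\infty\mathbb P(|\zeta|>t)\big),\qquad\|\mathbb E[\zeta XX^*]\|\le\|\zeta\|_\infty/N.\tag{12}$$
The functions $F_\alpha$, $X^*\bar G_\alpha X$ and $X^*\bar GX$ are Stieltjes transforms of probability measures, so Lemma 7 applies to them.

Take expectations in the second identity of (4), and use (12) to replace $F_\alpha$ by $X_\alpha^*\bar G_\alpha X_\alpha$. By independence, the remaining factor $G_\alpha$ then becomes $\bar G_\alpha$. Finally use (6) to replace $\bar G_\alpha$ by $\bar G$. In operator norm, the result is
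$$I+z\bar G=B\bar G+O(\kappa^CN^{-\gamma_0}),\qquad B=\sum_\alpha\mathbb E[\phi_\alpha(X^*\bar GX)XX^*].$$
Put
$$\Delta=\|\bar G-sI\|,\qquad b=\frac1N\sum_\alpha\phi_\alpha(s)=z+\frac1s,\qquad a=\frac1N\sum_\alpha|\phi_\alpha(s)|^2.$$
The identity
$$\phi_\alpha(w)-\phi_\alpha(s)=-\phi_\alpha(s)^2(w-s)+\phi_\alpha(s)^2\phi_\alpha(w)(w-s)^2$$
and (12) give $\|B-bI\|\le a\Delta+C\kappa^3\Delta^2$. We also have $sI-\bar G=s(B-bI)\bar G+O(\kappa^CN^{-\gamma_0})$. Using $\|\bar G\|\le|s|+\Delta$ and $\Delta\le2/\eta$, we get
$$\Delta\le a|s|^2\Delta+C\kappa^C(\Delta^2+N^{-\gamma_0}).$$
Taking imaginary parts in $b=z+1/s$ gives $\operatorname{Im}s/|s|^2=\eta+a\operatorname{Im}s$. Hence $a|s|^2<1$, and
$$(1-a|s|^2)^{-1}=1+a\operatorname{Im}s/\eta\le C\kappa^4.$$
So $\Delta\le\Lambda(\Delta^2+N^{-\gamma_0})$, with $\Lambda=C\kappa^C$.

Fix $z$. This inequality holds, with the same $\Lambda$, on the whole vertical ray above $z$. If $4\Lambda^2N^{-\gamma_0}\ge1$, the lemma follows from $\Delta\le2/\eta$. Otherwise the inequality excludes the value $\Delta=1/(2\Lambda)$ on the ray. Since $\Delta$ is continuous and tends to $0$ at infinity, $\Delta(z)<1/(2\Lambda)$. Hence $\Delta(z)\le2\Lambda N^{-\gamma_0}$. ∎

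Fix an even $p\ge2q$ with $p\gamma_0\ge1+\delta$. Lemmas 8 and 9 and (6) give an integer $\ell\ge3$, depending only on $K,q,\delta$, such that
$$\|F_\alpha(z)-s(z)\|_{L^p}\le C\kappa^\ell N^{-(1+\delta)/p}\qquad\text{for all }\alpha\text{ and all }z\notin\mathbb R.\tag{13}$$

## 5. Proof of Theorem 2

The accuracy in (13) is much worse than $1/N$, so it cannot detect a single outlier directly. We will show that, away from the support, the errors are a small multiple of the expected number of outliers itself.

Write $A\lesssim B$, or $A=O_\varepsilon(B)$, if $|A|\le C\varepsilon^{-C}B$. Put $\gamma=(\delta-\delta')/p<1$. We may assume that $N^\gamma\ge C_1\varepsilon^{-C_1}$ for any chosen constant $C_1$. Otherwise $N^{1+\delta'}\lesssim1$ and the theorem is trivial.

Fix $x_0\in\mathbb R$ with $\operatorname{dist}(x_0,\operatorname{supp}\mu)\ge\varepsilon$. Let $D(a)$ be the closed disc of radius $a$ about $x_0$, let $\Gamma(a)$ be its boundary, and let $I(a)=D(a)\cap\mathbb R$. Define
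$$P_a(z)=\big(a^2-(z-x_0)^2\big)^\ell .$$
On $\Gamma(a)$ we have $|P_a|=(2a\eta)^\ell$. So for a finite signed measure $\sigma$ and a function $h$ holomorphic near $D(a)$, Fubini's theorem and Cauchy's formula give
$$-\frac1{2\pi i}\oint_{\Gamma(a)}hP_a\,s_\sigma\,dz=\int_{I(a)}hP_a\,d\sigma.\tag{14}$$

Let $J=2\lceil(1+\delta')/\gamma\rceil+2$ and $a_j=(1+j/J)\varepsilon/8$ for $0\le j\le J$. For each of the matrices $M,M_1,\dots,M_m$, consider its expected number of eigenvalues in $I(a_j)$. Let $\mathcal N_j$ be the largest of these numbers.

Let $\nu_\alpha$ be the spectral measure of $M_\alpha$ at the vector $X_\alpha$, so that $F_\alpha=s_{\nu_\alpha}$. For deterministic $g$, independence and (2) give
$$\mathbb E\int g\,d\nu_\alpha=N^{-1}\mathbb E\operatorname{Tr}g(M_\alpha).\tag{15}$$

### Step 1. Splitting the spectral measure

Fix $\alpha$ and $0\le j<J$. Abbreviate $\tau=\tau_\alpha$, $\phi=\phi_\alpha$, $F=F_\alpha$, $\nu=\nu_\alpha$ and $a=a_j$. Put $\theta=\nu(I(a_{j+1}))$. By (15), $\mathbb E\theta\le\mathcal N_{j+1}/N$.

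Write $F=H+Q$, where $Q$ is the Stieltjes transform of the restriction of $\nu$ to $I(a_{j+1})$. Then $H$ is holomorphic in the interior of $D(a_{j+1})$, and
$$|Q|\le\theta/\eta,\qquad|\partial_zQ|\le\theta/\eta^2,\qquad\sup_{D(a)}|\partial_zH|\lesssim1.$$
Let $\tilde a=(a_j+a_{j+1})/2$, and let $\Omega$ be the event
$$\int_{\Gamma(\varepsilon/2)\cup\Gamma(\tilde a)}\eta^\ell\,|F-s|\,|dz|\le N^{-\gamma}.$$
By (13) and the inequalities of Minkowski and Markov, $\mathbb P(\Omega^c)\le CN^{-1-\delta'}$. We claim that on $\Omega$,
$$\theta\lesssim N^{-\gamma},\qquad\sup_{D(a)}|H-s|\lesssim N^{-\gamma},\qquad\sup_{D(a)}|1+\tau H|^{-1}\lesssim1.\tag{16}$$

For the first bound, apply (14) with radius $\varepsilon/2$, $h=1$ and $\sigma=\nu-\mu$. The measure $\mu$ has no mass in $I(\varepsilon/2)$. The polynomial $P_{\varepsilon/2}$ is nonnegative on that interval and is at least $(3\varepsilon^2/16)^\ell$ on $I(\varepsilon/4)$.

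For the second, apply Cauchy's formula on $\Gamma(\tilde a)$ to the holomorphic function $P_{\tilde a}(H-s)$. On that circle $|H-s|\le|F-s|+\theta/\eta$, and on $D(a)$ we have $|P_{\tilde a}|\ge(\tilde a^2-a^2)^\ell$.

The third bound follows from the second, (10), and our assumption on $N$.

### Step 2. Removing one vector

Put $f=P_a\mathbf 1_{I(a)}\ge0$ and $g_\alpha=f\cdot(1+\tau_\alpha s)^{-2}$, both extended by zero outside $I(a)$. Let
$$\mathcal E=N^{-\gamma}\mathcal N_{j+1}+N^{-\delta'}.$$
By (5),
$$X_\alpha^*GX_\alpha=\frac H{1+\tau H}+\frac Q{(1+\tau H)^2}-\frac{\tau Q^2}{(1+\tau H)^2(1+\tau F)}.$$
Work on $\Omega$, and integrate against $-P_a/(2\pi i)$ over $\Gamma(a)$. The first term is holomorphic and contributes zero. The second is evaluated by (14). The third is $O_\varepsilon(\theta^2\eta^{-3})$ by Lemma 7, and $\ell\ge3$. Using (16), we get
$$X_\alpha^*f(M)X_\alpha=\int\frac{f\,d\nu}{(1+\tau H)^2}+O_\varepsilon(\theta^2)=\int g_\alpha\,d\nu+O_\varepsilon(N^{-\gamma}\theta).$$
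Off $\Omega$, both $X_\alpha^*f(M)X_\alpha$ and $\int g_\alpha\,d\nu$ are $O_\varepsilon(1)$. Taking expectations and using (15),
$$\mathbb E\,X_\alpha^*f(M)X_\alpha=N^{-1}\mathbb E\operatorname{Tr}g_\alpha(M_\alpha)+O_\varepsilon(\mathcal E/N).\tag{17}$$

Similarly, (5) gives
$$\operatorname{Tr}(G-G_\alpha)=-\phi(H)\,\partial_zH-\phi(F)\,\partial_zQ+\phi(H)\phi(F)\,Q\,\partial_zH.$$
On $\Omega$, the first term is holomorphic near $D(a)$, and the other two are $O_\varepsilon(\theta\eta^{-3})$ on $\Gamma(a)$. Off $\Omega$, we use $|\operatorname{Tr}(G-G_\alpha)|\le1/\eta$. Now (14), with $h=1$ or $h=(1+\tau s)^{-2}$, yields
$$\mathbb E|\operatorname{Tr}g(M)-\operatorname{Tr}g(M_\alpha)|\lesssim\mathbb E\theta+\mathbb P(\Omega^c)\lesssim\mathcal E\qquad\text{for }g\in\{f,g_\alpha\}.\tag{18}$$

### Step 3. The self-improving bound

We have the exact identity
$$\operatorname{Tr}Mf(M)=\sum_\alpha\tau_\alpha X_\alpha^*f(M)X_\alpha.$$
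Inserting (17) and (18) gives
$$\big|\mathbb E\operatorname{Tr}(wf)(M)\big|\lesssim\mathcal E,\qquad w(x)=x-\frac1N\sum_\alpha\frac{\tau_\alpha}{(1+\tau_\alpha s(x))^2}.\tag{19}$$
Differentiating (11) shows that $w=-s/\partial_xs$. On $I(\varepsilon/4)$ we have $s\ne0$ and $0<\partial_xs\le C\varepsilon^{-2}$. So $w$ has constant sign there.

By (10) and (11), $|1/s(x)|\le|x|+C/\varepsilon$ on this interval. Hence
$$|w(x)|\ge\frac{\varepsilon^2}{C(|x|+1/\varepsilon)}.$$
The definition of $w$ also gives $|w(x)|\ge|x|-C\varepsilon^{-2}$. Use the second bound when $|x|$ exceeds a large multiple of $\varepsilon^{-2}$, and the first otherwise. This gives $1+|x_0|\lesssim|w|$ on $I(\varepsilon/4)$.

Since $f\ge0$, (19) and (18) imply
$$\mathbb E\operatorname{Tr}f(M)\lesssim\frac{\mathcal E}{1+|x_0|},\qquad\mathbb E\operatorname{Tr}f(M_\alpha)\lesssim\mathcal E.\tag{20}$$
For $j\ge1$ we have $1\lesssim f$ on $I(a_{j-1})$. Therefore
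$$\mathcal N_{j-1}\lesssim N^{-\gamma}\mathcal N_{j+1}+N^{-\delta'}\qquad(1\le j<J).$$
Starting from $\mathcal N_J\le N$ and iterating $(J-2)/2$ times gives
$$\mathcal N_2\lesssim N^{-\delta'}.\tag{21}$$

By (20) with $j=1$, the expected number of eigenvalues of $M$ within $\varepsilon/8$ of $x_0$ is $O_\varepsilon(N^{-\delta'}/(1+|x_0|))$. We know that $\|M\|\le K^2N$. Sum over a maximal $\varepsilon/8$-separated set of admissible points $x_0\in[-K^2N,K^2N]$. The total is $O_\varepsilon(N^{-\delta'}\log(2N))$. Since $\delta'<\delta$ was arbitrary, this proves (i).

### Step 4. The lower edge

Let all $\tau_\alpha=1$. Part (i) gives the upper bound in (ii), and also the lower bound when $m\ge N$. So assume $m<N$. We may also assume $\lambda_-(m/N)>\varepsilon$, since $M\ge0$.

By (i), there is no eigenvalue in $[\varepsilon/4,\lambda_-(m/N)-\varepsilon/4]$, except with probability $O_\varepsilon(N^{-\delta'})$. It remains to show that $\mathbb P(\lambda_m<\varepsilon/4)\lesssim N^{-\delta'}$.

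For $1\le t\le m$, let $M^{(t)}=\sum_{\alpha\le t}X_\alpha X_\alpha^*$. Its reference law $\Pi_{t/N}(1)$ has an atom at $0$ and no mass in $(0,\varepsilon)$. Let $s_t$ be its Stieltjes transform. Apply Step 1 and (21) to $M^{(t)}$, with $\alpha=t$, $j=0$, $x_0=\varepsilon/2$, and $\varepsilon/2$ in place of $\varepsilon$. The interval $I(a_0)$ becomes $I_0=[7\varepsilon/16,9\varepsilon/16]$.

We have $s_t(0+)=-\infty$, and $1+s_t$ has no zero in $(0,\varepsilon)$. So (10) gives $1+s_t\le-\varepsilon/4$ on $I_0$. By (16), $1+H\le-\varepsilon/8$ on $I_0$ when $\Omega$ occurs.

Let $B_t=\{x\in I_0:1+F(x)\ge0\}$, omitting the finitely many poles. On $\Omega$ we have $B_t\subset\{Q\ge\varepsilon/8\}$. Boole's identity states that, for a finitely supported positive measure $\sigma$ and $u>0$, the set $\{x\in\mathbb R:s_\sigma(x)\ge u\}$ has Lebesgue measure $\sigma(\mathbb R)/u$. Therefore, by (21),
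$$\mathbb E|B_t|\le8\varepsilon^{-1}\mathbb E\theta+\mathbb P(\Omega^c)\lesssim N^{-1-\delta'}.$$

For all but finitely many $x\in I_0\setminus B_t$,
$$\frac{\det(M^{(t)}-x)}{\det(M^{(t-1)}-x)}=1+F(x)<0.$$
By interlacing, $M^{(t)}$ then has exactly one more eigenvalue above $x$ than $M^{(t-1)}$. If this holds at one point $x\in I_0$ for all $t$, then $\lambda_m>x>\varepsilon/4$. So $\lambda_m<\varepsilon/4$ forces $\sum_t|B_t|\ge|I_0|=\varepsilon/8$. By Markov's inequality this has probability $O_\varepsilon(N^{-\delta'})$. This proves (ii). ∎

## 6. Proof of Theorem 3

**Sufficiency in (a).** We have $\mathbb E|Y^*Y'|^{2q}=(\mathbb E|y^*y'|^{2q})^k$, and $\mathbb E|y^*y'|^{2q}$ decreases to $\operatorname{col}(y)$ as $q\to\infty$. So if $\operatorname{col}(y)<n^{-2}$, then (2) holds with $q$ and $\delta$ independent of $k$.

Lemma 9 and (7) give $\mu_M\Rightarrow\Pi_c(1)$ almost surely. This implies $\liminf\lambda_1\ge\lambda_+(c)$ and $\limsup\lambda_{\min(m,N)}\le\lambda_-(c)$. The opposite inequalities follow from Theorem 2(ii) and Borel–Cantelli, since $\sum_kn^{-k\delta'}<\infty$.

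**Part (b).** For the spheres, $\operatorname{col}(y)=0$. In all the listed models $\mathbb E|y^*y'|^8\le Cn^{-4}$, by the usual spherical moment formula or by Hoeffding's inequality. So for $n\ge n_0$ and all $k$, condition (2) holds with $q=4$ and $\delta=3/2$. With $\delta'=5/4$, the failure probabilities are summable over $N$. Each of the finitely many $n<n_0$ is covered by (a).

**Necessity in (a).** Suppose $c<1$ and $\operatorname{col}(y)\ge n^{-2}$. Let $W$ count the pairs $\alpha<\beta$ for which $Y_\alpha$ and $Y_\beta$ are parallel. Let $p_i$ be the masses of the atoms of the law of the line $\mathbb CY$. Then $\sum p_i^2=\operatorname{col}(y)^k\ge N^{-2}$, so $\mathbb EW=\binom m2\sum p_i^2$ is bounded below.

Since $\sum p_i^3\le(\sum p_i^2)^{3/2}$,
$$\mathbb EW^2\le\mathbb EW+(\mathbb EW)^2+m^3\sum_ip_i^3\le C(\mathbb EW)^2.$$
Hence $\mathbb P(W>0)\ge1/C$ for large $k$. On this event $M$ has rank less than $m$, so $\lambda_m=0$, whereas $\lambda_-(c)>0$. Thus (3) fails. ∎
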